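\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Atom laser divergence at arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the paraxial propagation of a falling atom laser, keeping the
interactions between atoms of the beam. For a beam drawn from an
elongated condensate, the fall dilutes the atoms at just the rate that
makes the propagation integrable, with or without magnetic lensing.
This gives an exact ABCD law for any mode and any flux, and closed-form
upper and lower bounds on the divergence. We find that the Heisenberg
limit is replaced by a flux-dependent limit, which we determine exactly
for elongated sources and to within a factor $9/8$ in flux for round
ones.
\end{abstract}
\maketitle

An atom laser \cite{mewes,hagley,bloch} is a coherent beam drawn from a
Bose-Einstein condensate. Like an optical laser, it is valued for
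sending a large flux into a small range of angles, a combination needed
in interferometry and lithography \cite{robins}. For light in vacuum
these two qualities are independent: diffraction sets the least
divergence of a source of given size, whatever its power. Atoms repel
one another, and so one must ask how well a bright atom laser can be
collimated.

The divergence of a falling atom laser was measured by Le~Coq
{\it et al.} \cite{lecoq}, who explained it with ABCD matrices and
traced most of it to lensing by the condensate. Their model neglects
interactions within the beam and takes the profile to be Gaussian. The
second assumption was removed in later work on the aberrations of the
condensate lens \cite{busch,riou06,riou08}. Raman outcoupling has since
suppressed that lens \cite{jeppesen}, and strong rf coupling has given
fluxes of $4\times10^7$\,s$^{-1}$ \cite{bolpasi}. Both advances put
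more weight on the first assumption. Self-interaction has been treated
numerically \cite{jeppesen}, perturbatively for Gaussian clouds
\cite{impensborde}, and by the exact moment law of Impens \cite{impens}.
That law requires a constant axial velocity, which excludes a falling
beam.

In this Letter, we remove both assumptions for an accelerated beam. We
show that the laser from an elongated condensate is equivalent to the
integrable nonlinear Schr\"odinger equation (NLS), with the far field
as initial condition and the source at infinite time. The energy of the
NLS turns out to be the squared size of the source. From this we obtain
our main result: a source of rms width $w_s$ produces a far field whose
rms wave number $\Delta$ obeys
\begin{equation}
2w_s\Delta\ \ge\ \beta+\sqrt{1+\beta^2},\qquad
\beta=\frac{12\pi}{5\sqrt5}\,\frac{\hbar aJ}{Mg_0w_s}.
\label{eq:main}
\end{equation}
Here $J$ is the flux per unit length of the condensate, $a>0$ the
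scattering length within the beam, $M$ the atomic mass, and $g_0$ the
initial acceleration. We identify the optimal mode, and prove that its
divergence exceeds the bound (\ref{eq:main}) by less than 5.2\% at every
flux. We then bracket the divergence of an arbitrary mode, and extend
the limit to round beams. The transformation and the scattering theory
that we use are known \cite{talanov,horvathy,serkin,zs,dz}. To our
knowledge, their application to a falling beam and the resulting limits
are new.

Below the condensate, the atoms move in the potential
$U=-Mgz-M\Omega^2(x^2+z^2)/2$, with $\mathbf z$ pointing down. The
second term is the quadratic Zeeman effect \cite{lecoq}, and $\Omega=0$
describes free fall. We make three approximations: 1) the beam is a
stationary solution of the Gross-Pitaevskii equation; 2) below an exit
plane under the condensate it is paraxial, meaning that the axial motion
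is semiclassical and its kinetic energy dominates the transverse and
interaction energies; and 3) motion along the long axis $\mathbf y$ is
negligible, so that each slice evolves separately, as in
\cite{riou08,jeppesen}. The third is dropped later for round beams.
Everything that follows is exact within this model. The condensate
lens, aberrations included, enters through the mode at the exit plane,
which is arbitrary \cite{regularity}.

We label each plane by the classical time of fall $t$. This time is
counted from the apex, where the axial velocity $v$ vanishes when the
motion in $U$ is continued upward, and the exit plane is at $t_0>0$.
Since $\ddot v=\Omega^2v$,
\begin{equation}
v=g_0b(t),\qquad b(t)=\sinh(\Omega t)/\Omega ,
\end{equation}
where $g_0$ is the acceleration at the apex. In free fall, $b=t$ and
$g_0=g$. The density is $(J/v)|\psi(x,t)|^2$, with $\int|\psi|^2dx=1$.
In units $\hbar=M=1$, the paraxial equation \cite{riou08,impens} is
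\begin{equation}
i\partial_t\psi=-\tfrac12\partial_x^2\psi-\tfrac12\Omega^2x^2\psi
+\frac{\kappa}{b(t)}|\psi|^2\psi .
\label{eq:parax}
\end{equation}
The flux appears only through the length $\kappa=4\pi\hbar aJ/Mg_0$.

Consider the lens transformation \cite{talanov}
\begin{equation}
\psi(x,t)=\frac{e^{i\dot bx^2/2b}}{\sqrt b}\,u^*(\xi,s),\quad
\xi=\frac xb,\quad s=\frac{e^{-\Omega t}}{b},
\label{eq:lens}
\end{equation}
for which $\dot s=-1/b^2$. On substitution into Eq.\ (\ref{eq:parax}),
the first derivatives in $\xi$ cancel, and both the kinetic and the
nonlinear term acquire the same factor $1/b^2$. What remains of the
potential is $b^3(\ddot b-\Omega^2b)\xi^2/2$. This vanishes, and so
\begin{equation}
i\partial_su=-\tfrac12\partial_\xi^2u+\kappa|u|^2u .
\label{eq:nls}
\end{equation}
It is known that a time-dependent coupling can be removed in this way
when its inverse obeys the transverse ray equation
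\cite{horvathy,serkin}, a condition that ordinarily requires fine
tuning. Here the inverse coupling is proportional to the axial velocity.
It obeys the ray equation automatically, because $U$ has the same
curvature along $\mathbf x$ and $\mathbf z$.

Let $L_t$ be the map $u\mapsto\psi$ of Eq.\ (\ref{eq:lens}), and $S(s)$
the evolution under Eq.\ (\ref{eq:nls}). Between any two planes,
\begin{equation}
\psi(t_2)=L_{t_2}\,S\!\left(-\frac{B}{b(t_1)b(t_2)}\right)
L_{t_1}^{-1}\,\psi(t_1),
\label{eq:abcd}
\end{equation}
where $B=\sinh[\Omega(t_2-t_1)]/\Omega$ is the usual element of the ray
matrix. This is the ABCD law of the interacting beam. At $\kappa=0$,
$S$ is Fresnel propagation, and Eq.\ (\ref{eq:abcd}) becomes the linear
law of \cite{riou08}, or that of \cite{lecoq} for a Gaussian.

The whole infinite fall occupies the finite interval from
$s_0=s(t_0)$ to $s=0$, so $|u(\xi,0)|^2$ is the far-field profile. We
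define the divergence $\Delta$ as its rms width. In free fall, the final
transverse velocity spread is $\Delta v=\hbar\Delta/M$. For $\Omega>0$,
the width tends to $b\Delta$ while the distance fallen is
$g_0(\cosh\Omega t-1)/\Omega^2$. The beam then has an asymptotic rms
angle $\theta=\hbar\Omega\Delta/Mg_0$.

Equation (\ref{eq:nls}) is solved by inverse scattering \cite{zs}. With
$q=\sqrt\kappa\,u$, let $r(p)$ be the reflection coefficient of
\begin{equation}
\partial_\xi f=\begin{pmatrix} ip/2 & q\\ q^* & -ip/2\end{pmatrix}f .
\end{equation}
It determines $q$ through a linear integral equation, and evolves as
$e^{-ip^2s/2}$. The far field thus follows from the exit mode on
multiplying $r$ by $e^{ip^2s_0/2}$ and inverting.

The opposite limit, $s\to\infty$, continues the beam upward to the apex,
and we call the beam found there the source. We use the following
theorem \cite{dz}. If $q$, $\xi q$ and $\partial_\xi q$ are square
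integrable, then $\nu=-\ln(1-|r|^2)/2\pi$ is bounded and continuous,
and $s|q(\xi,s)|^2-\nu(\xi/s)\to0$ uniformly in $\xi$ as $s\to\infty$.
Since $bs\to1$ at the apex, Eq.\ (\ref{eq:lens}) gives
\begin{equation}
\lim_{t\to0}|\psi(x,t)|^2=-\frac{1}{2\pi\kappa}
\ln\left[1-|r(x)|^2\right].
\label{eq:nft}
\end{equation}
Fraunhofer diffraction therefore survives at finite flux, with the
Fourier transform replaced by the scattering transform. For example,
the far field $u=(2\sigma)^{-1/2}\,\mathrm{sech}(\xi/\sigma)$ has known
scattering data \cite{sech}, and comes from the source profile
\begin{equation}
\frac1{2\pi\kappa}\ln\left[1+
\frac{\sinh^2(\pi\sqrt{\kappa\sigma/2})}{\cosh^2(\pi\sigma x/2)}\right].
\end{equation}
This passes from a squared hyperbolic secant at low flux to a triangle
at high flux.

In the following paragraphs we study the divergence by the method of
moments \cite{moments}. Let $\rho(s)$ be the rms width of $u$, so that
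$\Delta=\rho(0)$, and let $Q=\int|u|^4d\xi$. Primes denote $d/ds$, and
$\|\cdot\|$ is the $L^2$ norm. Energy conservation and the virial
identity for Eq.\ (\ref{eq:nls}) read
\begin{align}
K&\equiv\|\partial_\xi u\|^2+\kappa Q=\mathrm{const},\\
(\rho^2)''&=2K-\kappa Q .
\label{eq:virial}
\end{align}
By the theorem above, $Q\le\max|u|^2\to0$ as $s\to\infty$, so
$\rho^2/s^2\to K$. The physical rms width is $w=b\rho$, and its limit
at the apex is therefore
\begin{equation}
w_s=\sqrt K .
\end{equation}
The source width can thus be read off in any plane. Indeed
$\rho'=\dot bw-b\dot w$ and $Q=b\int|\psi|^4dx$, while
\begin{equation}
w_s^2=\rho'^2+\frac{\mathcal M^4}{4\rho^2}+\kappa Q .
\label{eq:K}
\end{equation}
Here $\mathcal M^4=4\rho^2(\|\partial_\xi u\|^2-\rho'^2)
=4w^2(\|\partial_x\psi\|^2-\dot w^2)$, and $\mathcal M^2$ is the beam
quality factor of \cite{riou06}. Note that Eq.\ (\ref{eq:K}) needs the
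paraxial model only below the exit plane. When $t_0$ is short compared
with the expansion time of the beam, $w_s$ is simply the exit width.

Two inequalities hold for every mode:
\begin{equation}
\mathcal M^2\ge1,\qquad Q\ge\frac c\rho,\qquad c=\frac{3}{5\sqrt5}.
\label{eq:ineq}
\end{equation}
The first is the Schwarz inequality applied to
$\int\xi u^*\partial_\xi u\,d\xi=-\frac12+i\rho\rho'$. The second is a
classical extremal property of the parabola \cite{parabola}. To prove
it, let $n=|u|^2$, and let $n_*$ be the positive part of
$(3/4d)(1-\xi^2/d^2)$, with $d=\sqrt5\rho$. Dropping the restriction to
the positive part can only lower $\int nn_*$, so
$\int nn_*\ge3/5d=\int n_*^2$. Hence
$\int n^2\ge2\int nn_*-\int n_*^2\ge3/5d$.

Evaluating Eq.\ (\ref{eq:K}) in the far field now gives
\begin{equation}
w_s^2\ \ge\ \frac1{4\Delta^2}+\frac{c\kappa}{\Delta}.
\label{eq:unc}
\end{equation}
Solved for $\Delta$, this is Eq.\ (\ref{eq:main}), with
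$\beta=c\kappa/w_s$. For $\beta\ll1$ it is the Heisenberg relation. For
$\beta\gg1$ the second term dominates, and in free fall
\begin{equation}
\Delta v\ >\ \frac{12\pi}{5\sqrt5}\,\frac{\hbar^2aJ}{M^2g\,w_s^2}.
\label{eq:space}
\end{equation}
The least velocity spread is then proportional to the flux, and falls
as the inverse square of the source width.

The exact limit follows from the same invariant. For $\omega>0$, let
$\varphi_\omega$ be the normalized minimizer of $K+\omega^2\rho^2$, with
values $K_\omega$ and $\rho=\Delta_\omega$. It is the Gross-Pitaevskii
ground state with coupling $\kappa$ in the potential $\omega^2\xi^2/2$,
and is unique up to a phase \cite{lsy}. By uniqueness, $K_\omega$ is
continuous in $\omega$. Gaussian trial functions show that
$K_\omega\to0$ as $\omega\to0$, and that $\Delta_\omega\to0$, hence
$K_\omega\to\infty$, as $\omega\to\infty$. We can therefore choose
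$\omega$ such that $K_\omega=w_s^2$. Any far field satisfies
$w_s^2+\omega^2\Delta^2\ge K_\omega+\omega^2\Delta_\omega^2$, and so
\begin{equation}
\Delta\ge\Delta_\omega .
\label{eq:sharp}
\end{equation}
Equality holds for one exit mode only, up to a phase:
$L_{t_0}S(s_0)\varphi_\omega$. {\em The far field of the best collimated
atom laser is the ground state of a trapped condensate}, with momentum
in the role of position.

Equation (\ref{eq:main}) is always close to this optimum. A real
Gaussian far field has $\rho'=0$, $\mathcal M^2=1$ and $Q=c_G/\Delta$,
with $c_G=1/(2\sqrt\pi)<1.052\,c$. It gives equality in
Eq.\ (\ref{eq:unc}) with $c_G$ in place of $c$. Since $\beta$ changes by
less than 5.2\%, so does the right side of Eq.\ (\ref{eq:main}). The
difference vanishes as $\beta\to0$. It also vanishes as $\beta\to\infty$,
because a parabola with smoothed edges has $Q\Delta$ arbitrarily close
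to $c$, and its kinetic term is then negligible. The Gaussian example
shows as well that self-interaction does not limit the beam quality: a
far field with $\mathcal M^2=1$ exists at every flux, provided that its
source is made wider.

We next consider a given exit mode, with moments $\rho_0$, $\rho_0'$,
$Q_0$ and $\mathcal M_0$. Its divergence can be bracketed without
solving the scattering problem. We compare $\rho(s)$ with solutions of
\begin{equation}
R'^2=K-\frac{c\kappa}{R}-\frac{\Lambda}{R^2},
\label{eq:kepler}
\end{equation}
which describes a repulsive Kepler orbit. With $m=c\kappa/2K$ and
$\ell=(m^2+\Lambda/K)^{1/2}$, these are $R=m+\ell\cosh\eta$, where
$T\equiv m\eta+\ell\sinh\eta=\sqrt K\,s+\mathrm{const}$. An orbit with
$R(s_0)=\rho_0$ reaches the far field at
\begin{equation}
\begin{split}
D(\Lambda)&=m+\ell\cosh\eta,\\
m\eta+\ell\sinh\eta&=m\eta_0+\ell\sinh\eta_0-\sqrt K\,s_0,
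\end{split}
\label{eq:D}
\end{equation}
where $\ell\cosh\eta_0=\rho_0-m$. The result is
\begin{equation}
\begin{split}
&D(1/4)\ \le\ \Delta\ \le\ D(\Lambda_0),\\
&\Lambda_0=\mathcal M_0^4/4+\kappa\rho_0(\rho_0Q_0-c).
\end{split}
\label{eq:bracket}
\end{equation}
In the upper bound, $\eta_0$ has the sign of $\rho_0'$. In the lower
bound, $\eta_0\ge0$, and $\eta$ is replaced by zero if it comes out
negative.

For the lower bound, Eqs.\ (\ref{eq:K}) and (\ref{eq:ineq}) give
$\rho'^2\le K-c\kappa/\rho-1/4\rho^2$. Regard $T$ as an increasing
function of $R$ on the branch $\eta\ge0$, with $\Lambda=1/4$. The
inequality then says that $|dT(\rho)/ds|\le\sqrt K$, and so
$T(\Delta)\ge T(\rho_0)-\sqrt K s_0$.

For the upper bound, $\Lambda_0$ is chosen so that $R$ and $\rho$ have
the same value and slope at $s_0$. Equation (\ref{eq:kepler}) gives
$(R^2)''=2K-c\kappa/R$, while Eqs.\ (\ref{eq:virial}) and
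(\ref{eq:ineq}) give $(\rho^2)''\le2K-c\kappa/\rho$. The difference
$Y=R^2-\rho^2$ thus satisfies $Y''\ge hY$, with
$h=c\kappa/[R\rho(R+\rho)]\ge0$, and $Y(s_0)=Y'(s_0)=0$. For $h\ge0$ the
initial-value Green function of $d^2/ds^2-h$ is nonnegative in both
directions, so $Y\ge0$ everywhere.

The width of the bracket is controlled whenever $\eta\ge0$ on the upper
orbit. At fixed $R$, $\partial T/\partial\ell
=-(\ell+m\cosh\eta)/(\ell\sinh\eta)<0$, so $\eta$ stays positive as
$\ell$ is reduced. Differentiating Eq.\ (\ref{eq:D}) and dropping a
negative term from the exit plane, we find
$dD/d\ell\le(\ell+m\cosh\eta)/(m+\ell\cosh\eta)$. This is at most 1,
because $\ell\ge m$. The two bounds therefore differ by at most
$(2\sqrt{\Lambda_0}-1)/2w_s$. The upper bound is exact for every mode
at $\kappa=0$, and for a Gaussian both then reduce to the law of
\cite{lecoq}.

We now drop approximation 3) and treat a round beam of total flux $F$
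in free fall, without assuming axial symmetry. Equation
(\ref{eq:parax}) becomes two dimensional, with
$\kappa_2=4\pi\hbar aF/Mg$ in place of $\kappa$, and $\rho$, $\Delta$
and $w_s$ denote rms radii. The transformation (\ref{eq:lens}), with
prefactor $1/t$, gives
\begin{equation}
i\partial_su=-\tfrac12\nabla^2u+\kappa_2s\,|u|^2u .
\end{equation}
The quantity $E=\|\nabla u\|^2+\kappa_2sQ$ is no longer conserved. It
obeys $E'=\kappa_2Q$ and $(\rho^2)''=2E$, so that $E\to w_s^2$ as
$s\to\infty$. In terms of $\Gamma=\rho^2(E-\rho'^2)$, these equations
become
\begin{equation}
\rho''=\Gamma/\rho^3,\qquad\Gamma'=\kappa_2\rho^2Q .
\label{eq:gamma}
\end{equation}
In particular $\rho$ is convex, with final slope $w_s$. The proofs of
Eq.\ (\ref{eq:ineq}) carry over, with
$n_*\propto1-|\boldsymbol\xi|^2/3\rho^2$, and give
$\Gamma\ge1+\kappa_2s\rho^2Q$ and $\rho^2Q\ge4/9\pi$. Thus
\begin{equation}
\Gamma\ge1+Cs,\qquad C=4\kappa_2/9\pi .
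\label{eq:low}
\end{equation}
The first of these inequalities also reads $s\Gamma'\le\Gamma-1$, so
$(\Gamma-1)/s$ cannot increase. A Gaussian far field of any wavefront
curvature has $\Gamma(0)=1$ and $\Gamma'(0)=\kappa_2/2\pi$. For such a
beam,
\begin{equation}
\Gamma\le1+\tfrac98Cs .
\label{eq:up}
\end{equation}

Let $W(\Delta,C)$ be the infimum of the final slopes $R'(\infty)$ among
solutions of
\begin{equation}
R''=(1+Cs)/R^3,\qquad R(0)=\Delta .
\label{eq:ode}
\end{equation}
We claim that the least source radius compatible with a divergence
$\Delta$ satisfies
\begin{equation}
W(\Delta,C)\ \le\ \inf w_s\ \le\ W(\Delta,\tfrac98C).
\label{eq:round}
\end{equation}
For the left inequality, take any beam with finite $w_s$, and define
\[
(\mathcal TR)(s)=\Delta+w_ss-\int_0^\infty\!\min(s,\tau)
\frac{1+C\tau}{R(\tau)^3}\,d\tau .
\]
This map preserves order, and $\rho\le\mathcal T\rho$ by
Eqs.\ (\ref{eq:gamma}) and (\ref{eq:low}). The iterates
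$\mathcal T^n\rho$ therefore increase, and they stay below
$\Delta+w_ss$. Their limit is a solution of Eq.\ (\ref{eq:ode}) with
final slope $w_s$.

For the right inequality, let $R$ solve Eq.\ (\ref{eq:ode}) with $9C/8$
in place of $C$, and have final slope $V$. Let $\rho_\alpha$ be the
radius of the beam whose far field is Gaussian, with
$\rho_\alpha(0)=\Delta$ and $\rho_\alpha'(0)=\alpha$. Consider the set
of $\alpha$ for which $\rho_\alpha\ge R$ at all $s$. It is closed,
bounded below by $R'(0)$, and by convexity contains $V$. At its least
element, $\rho_\alpha-R$ is nonnegative and, by Eq.\ (\ref{eq:up}),
concave. Its slope thus decreases to a limit $\delta\ge0$.

Suppose that $\delta>0$, and choose $s_1$ with $R'(s_1)>V-\delta/2$. For
a slightly smaller $\alpha$, we still have $\rho_\alpha'-R'>\delta/2$ up
to $s_1$. Beyond $s_1$, convexity gives $\rho_\alpha'>V\ge R'$. That
smaller $\alpha$ would belong to the set, a contradiction. Hence
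$\delta=0$, and this beam has $w_s=V$.

A weaker but explicit limit follows from $\rho'\le\sqrt E$ and
$E'\ge C/\rho^2$, which show that $E^{3/2}+3C/2\rho$ increases with $s$.
Since $E(0)\ge1/\Delta^2$,
\begin{equation}
w_s^3\ \ge\ \frac1{\Delta^3}+\frac{2\kappa_2}{3\pi\Delta}.
\end{equation}
The counterpart of Eq.\ (\ref{eq:space}) is thus
$\Delta v>8\hbar^2aF/(3M^2g\,w_s^3)$.

To judge the size of these effects, we take the $^{87}$Rb parameters of
\cite{lecoq}: Thomas-Fermi radii $R_z=4.2$\,$\mu$m and $R_y=16R_z$,
$\omega_x=\omega_z=2\pi\times144$\,Hz, $\Omega=2\pi\times30.3$\,Hz,
$a=5.67$\,nm, and $F=10^7$\,s$^{-1}$. For extraction from the center,
$g_0\approx g(1+\Omega^2/\omega_z^2)$, and the central slice carries
$J=8F/3\pi R_y$, so that $\kappa=0.64$\,$\mu$m. As exit mode we use the
thin-lens Gaussian of that work, with $w=R_z/\sqrt5$ and
$\dot w/w=\omega_x^2t_0$ at $t_0=(2R_z/g)^{1/2}$. Then
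$s_0=1.23$\,$\mu$m$^{-2}$, $\rho_0=2.76$\,$\mu$m$^{-1}$ and
$\rho_0'=0.58$\,$\mu$m. Equation (\ref{eq:bracket}) gives
$\Delta\approx2.06$\,$\mu$m$^{-1}$, less than 1\% above the value at
$\kappa=0$. The neglect of self-interaction in \cite{lecoq} was
therefore justified for this mode.

The situation changes when the condensate lens is removed
($\rho_0'=1.91$\,$\mu$m) and the flux is raised to
$4\times10^7$\,s$^{-1}$. The bracket is then
$0.55$--$0.58$\,$\mu$m$^{-1}$, against $0.47$\,$\mu$m$^{-1}$ without
self-interaction. At this flux, Eq.\ (\ref{eq:main}) shows that no mode
with $w_s=R_z/\sqrt5$ comes closer to the Heisenberg limit than a factor
1.4. We have not addressed how an outcoupler might prepare the optimal
mode, which requires control of both amplitude and phase. Lenses placed
further down can, as in optics, still trade width for divergence.

In conclusion, we have shown that a falling atom laser from an elongated
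condensate is an integrable system in the paraxial regime. The ABCD law
and the Fourier relation between source and far field both extend
exactly to arbitrary flux. The Heisenberg limit is replaced by a bound
that grows linearly with flux for bright beams, whether elongated or
round. This bound remains when lensing by the condensate is eliminated,
and it gives the benchmark against which high-flux atom lasers can be
compared.

\end{document}
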